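\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{running}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Cross-polytopes and mass-action systems of arbitrary deficiency:
The exact scope of the deficiency one theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
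\maketitle

\begin{abstract}
Feinberg's deficiency one theorem derives the uniqueness of positive equilibria from the shapes of the linkage classes of a reaction network. It holds for all rate constants and for all choices of reactions that leave one absorbing strong component in each class.

We determine all shapes for which this conclusion is true. Besides the sets of deficiency at most one, there is exactly one further family, and it has unbounded deficiency: the vertex sets of affine cross-polytopes, with or without the center, and the iterated pyramids over them. Every other set of complexes of deficiency $\delta$ carries a reversible mass-action system with at least $2\lfloor\delta/2\rfloor+1$ nondegenerate positive equilibria, and this bound is sharp. Independence of the linkage classes is necessary as well, if their positions are left free. Finally, we show that the largest number of nondegenerate equilibria of a strongly connected network with $m$ complexes, which is one for $\delta\le1$, has order $m^\delta$ for every fixed $\delta\ge2$.
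\end{abstract}

\section{Introduction}

The rate constants of a biochemical or ecological model are rarely known, and often the list of reactions is uncertain too. The theory of {\em reaction networks} with {\em mass-action kinetics} therefore looks for conclusions about equilibria that need as little of this information as possible.

Its two classical results are the {\em deficiency zero theorem}~\cite{HornJackson,Horn,Feinberg72} and the {\em deficiency one theorem}~\cite{Feinberg87,Feinberg95a}. The second considers independent linkage classes of deficiency at most one, with one absorbing strong component in each. It states that a stoichiometric compatibility class contains at most one positive equilibrium. Apart from the condition on absorbing components, these hypotheses do not involve the reactions. They depend only on the {\em complexes} in each linkage class, and only up to a translation of the class.

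The deficiency zero theorem has had a converse from the start: a network is complex balanced for all rate constants if and only if it is weakly reversible and has deficiency zero~\cite{Horn}. For the deficiency one theorem, individual examples show that the hypotheses cannot simply be dropped~\cite{Feinberg87}. They do not tell whether a weaker hypothesis would do, or what takes the place of uniqueness in higher deficiency. Recently, Deshpande and M\"uller~\cite{DM} pointed out that the bound one on the deficiency had not been improved since the original proof. They replaced it by the bound one on the {\em monomial dependency} of~\cite{MR}, together with sign conditions. For a weakly reversible linkage class, however, dependency and deficiency coincide. Other approaches, such as the deficiency one algorithm~\cite{Feinberg95b}, injectivity criteria~\cite{Sign}, and the bounds in~\cite{BanajiFeliu}, analyze a given list of reactions.

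In this work, we find the exact scope of the deficiency one theorem. We call a set of complexes a {\em cross} if it consists of the vertices of an affine cross-polytope, possibly its center, and possibly further points that each raise the dimension.

First, we show that the conclusion of the deficiency one theorem holds for crosses, whose deficiency can be arbitrarily large (Theorem~\ref{thm:unique}).

Second, we show that there are no other cases. Every set of complexes of deficiency $\delta\ge2$ that is not a cross carries a reversible system with at least
\[
2\lfloor\delta/2\rfloor+1
\]
nondegenerate positive equilibria in a compatibility class (Theorem~\ref{thm:dichotomy}). Collinear sets carry no more. Further, dependent linkage classes admit multiple equilibria after a translation. Together, these facts give our main result, Theorem~\ref{thm:main}: a necessary and sufficient condition for uniqueness in terms of the data that the deficiency one theorem uses.

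Third, we determine the order of the largest number of nondegenerate equilibria of a strongly connected network with $m$ complexes and fixed deficiency $\delta$. For $\delta=1$, a general polynomial system of this size can have about $m$ positive solutions, and Feinberg's theorem reduces the number to one. One might expect a similar saving in higher deficiency. There is none: for every $\delta\ge2$, the order is $m^\delta$, already for chains of reversible reactions (Theorem~\ref{thm:growth}).

As a running example, we take the closed walk of six reactions
\begin{equation} \label{eq:running}
X_1+X_2 \to 0 \to 2X_2 \to X_1+X_2 \to 2X_1 \to q\,X_1+q\,X_2 \to X_1+X_2
\end{equation}
with $q=2$ or $q=3$. Both networks are strongly connected, cannot be split into independent subnetworks, and have deficiency and dependency two. Hence neither \cite{Feinberg95a} nor \cite{DM} applies. For $q=2$, the complexes are the corners and the center of a square, so there is a unique positive equilibrium for all rate constants, and the same holds for every strongly connected graph on these complexes. For $q=3$, one corner has moved along its diagonal, and there can be three equilibria.

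Technically, the uniqueness proof is a short sign argument in the tradition of~\cite{Feinberg95b,Sign}. For the converse, we construct a system with one conservation law too many and interpolate along its curve of equilibria. This is possible if the complexes admit an affine function that we call a {\em sweep}, and Gale diagrams show that only crosses and sets of deficiency at most one fail to admit one. For the order of growth, we use Gale duality as in~\cite{BihanSottile,MR} and intersect a convex polygon with the zero set of a Chebyshev polynomial.

\begin{center}
\begin{tabular}{ccc}
Proposition~\ref{pro:sweep} (sweeps exist) & $\rightarrow$ & Proposition~\ref{pro:many} (sweeps give equilibria) \\
& & $\downarrow$ \\
Theorem~\ref{thm:unique} (uniqueness for crosses) & $\rightarrow$ & Theorem~\ref{thm:dichotomy} (one linkage class) \\
& & $\downarrow$ \\
Proposition~\ref{pro:dependent} (dependent classes) & $\rightarrow$ & Theorem~\ref{thm:main} (characterization) \\[1.5ex]
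Lemma~\ref{lem:chain} (chains) & $\rightarrow$ & Theorem~\ref{thm:growth} (order of growth)
\end{tabular}
\end{center}

\subsubsection*{Organization of the work}

Section~\ref{sec:networks} fixes the terminology and lists the known results we use. Section~\ref{sec:crosses} proves uniqueness for crosses. Section~\ref{sec:sweeps} constructs sweeps, and Section~\ref{sec:many} turns them into equilibria. The characterization follows in Section~\ref{sec:main} and the order of growth in Section~\ref{sec:growth}. We end with three examples in Section~\ref{sec:examples}.

\subsubsection*{Notation}

We write $\R_>$ for the positive reals, $x\cdot y$ for the scalar product, $x\circ y$ for the componentwise product, and $\mathbf 1$ for a vector of ones. The functions $\e^z$, $\ln x$, and $x^{-1}$ act on vectors componentwise, and $x^y=\prod_i x_i^{y_i}$. For $t\in\R$, we put $t_+=\max(t,0)$. The indicator function of a set $Q$ is $1_Q$.

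\section{Reaction networks} \label{sec:networks}

A {\em reaction network} is a finite directed graph without loops or isolated vertices. Its vertices are distinct points of $\R^n$, the {\em complexes}, and its edges $y\to y'$ are the {\em reactions}. The vertex sets of the connected components are the {\em linkage classes}. The network is {\em weakly reversible} if these components are strongly connected, and {\em reversible} if every reaction occurs together with its reverse. A strong component is {\em absorbing} if no reaction leaves it. Every non-empty set of complexes that no reaction leaves contains an absorbing strong component. In particular, a network with only one such component is connected.

Positive rate constants $k_{y\to y'}$ define the {\em mass-action system}
\begin{equation} \label{eq:ode}
\dot x=f(x)=\sum_y x^y\,v_y ,
\qquad
v_y=\sum_{y\to y'}k_{y\to y'}\,(y'-y) .
\end{equation}
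The reaction vectors $y'-y$ span the {\em stoichiometric subspace} $S$. The sets $(x'+S)\cap\R^n_>$ with $x'\in\R^n_>$ are the {\em compatibility classes}. A positive equilibrium $x$ is {\em nondegenerate} if $Df(x)$ is invertible on $S$. A partition of the reactions defines {\em subnetworks} with stoichiometric subspaces $S_1,\ldots,S_l$. They are {\em independent} if $S=S_1\oplus\cdots\oplus S_l$.

\begin{definition}
Let $Y\subset\R^n$ be a finite set with at least two elements.
\begin{enumerate}[(i)]
\item $S(Y)$ is the span of the differences of points of $Y$.
\item The {\em dependency subspace} is $D(Y)=\{\beta\in\R^Y \mid \sum_y\beta_y=0,\ \sum_y\beta_y\,y=0\}$. A function on $Y$ is {\em affine} if it is the restriction of an affine function on $\R^n$, that is, if it is orthogonal to $D(Y)$.
\item The {\em deficiency} is $\delta(Y)=\dim D(Y)=|Y|-1-\dim S(Y)$.
\item The {\em capacity} $\capa(Y)$ is the largest number of nondegenerate equilibria in one compatibility class, taken over all strongly connected mass-action systems whose set of complexes is $Y$.
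\end{enumerate}
\end{definition}

\subsection{Previous results}

\begin{theorem}[\cite{Feinberg87,Feinberg95a}] \label{thm:feinberg}
Let a mass-action system have one absorbing strong component, and let its set of complexes have deficiency at most one. If it has a positive equilibrium, then it has exactly one in each compatibility class.
\end{theorem}

\begin{theorem}[``Birch's theorem'', {\cite[Lemma~4B]{HornJackson}}] \label{thm:birch}
For $x',x^*\in\R^n_>$ and a subspace $S\subseteq\R^n$, the sets $x'+S$ and $x^*\circ\e^{S^\perp}$ meet in exactly one point.
\end{theorem}

\begin{theorem}[\cite{Boros}] \label{thm:boros}
A weakly reversible mass-action system has an equilibrium in each compatibility class.
\end{theorem}

\begin{theorem}[\cite{BihanSottile}] \label{thm:BS}
Let $s,\delta\ge2$. A system of $s$ polynomials in $s$ variables with real exponents and $s+\delta+1$ distinct monomials in total has fewer than $\frac{\e^2+3}{4}\,2^{\delta(\delta-1)/2}\,s^\delta$ nondegenerate positive solutions.
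\end{theorem}

\subsection{Logarithmic coordinates}

For a connected network with set of complexes $Y$, we have $S=S(Y)$, and we put
\[
g(z)=f(\e^z)=\sum_{y\in Y}\e^{z\cdot y}\,v_y .
\]
If $\nu\in S^\perp$, then $\nu\cdot y$ is constant on $Y$, and $g(z+\nu)$ is a positive multiple of $g(z)$. Hence the zero set of $g$ is a union of cosets of $S^\perp$.

\begin{lemma} \label{lem:cosets}
Let a mass-action system consist of independent, connected subnetworks, and let the zero set of the $j$-th function $g_j$ consist of $N_j$ cosets of $S_j^\perp$. Then each compatibility class contains exactly $N_1\cdots N_l$ equilibria. For $l=1$, an equilibrium $\e^z$ is nondegenerate if and only if $\ker Dg(z)=S^\perp$.
\end{lemma}

\begin{proof}
By independence, $f(\e^z)=0$ if and only if $g_j(z)=0$ for all $j$, and the natural map $\R^n/S^\perp\to\prod_j\R^n/S_j^\perp$ is bijective. So the logarithms of the positive equilibria form $N_1\cdots N_l$ cosets of $S^\perp$. By Theorem~\ref{thm:birch}, each coset contributes one point to each compatibility class.

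For $l=1$ and $x=\e^z$, we have $Df(x)\,\xi=Dg(z)(\xi\circ x^{-1})$. The subspace $S\circ x^{-1}$ is a complement of $S^\perp$, and $S^\perp\subseteq\ker Dg(z)$. The second claim follows.
\end{proof}

Suppose we apply an affine isomorphism of $\aff Y$ onto another affine space to the complexes and keep the rate constants. Then $g$ changes only by linear changes of coordinates and a positive factor. By Lemma~\ref{lem:cosets}, the numbers of equilibria and of nondegenerate equilibria stay the same. Thus we may assume $\aff Y=\R^n$ when we count the equilibria of a connected network.

\section{Crosses} \label{sec:crosses}

\begin{definition}
A set $Y$ is a {\em cross} if
\[
Y=\{c\pm d_1,\ldots,c\pm d_r\}\cup\{p_1,\ldots,p_{r'}\}
\quad\text{or}\quad
Y=\{c\}\cup\{c\pm d_1,\ldots,c\pm d_r\}\cup\{p_1,\ldots,p_{r'}\} ,
\]
where $r\ge1$, $r'\ge0$, and the vectors $d_1,\ldots,d_r,\,p_1-c,\ldots,p_{r'}-c$ are linearly independent.
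\end{definition}

The deficiency of a cross is $r-1$ in the first case and $r$ in the second.

\begin{theorem}[uniqueness, arbitrary deficiency] \label{thm:unique}
Let a mass-action system consist of independent subnetworks that fulfill the following conditions:
\begin{enumerate}[(i)]
\item Each has one absorbing strong component.
\item The complexes of each have deficiency at most one or form a cross.
\end{enumerate}
If there is a positive equilibrium, then there is exactly one in each compatibility class. If the system is weakly reversible, then there is a positive equilibrium.
\end{theorem}

\begin{proof}
The last claim is Theorem~\ref{thm:boros}. By Lemma~\ref{lem:cosets}, it remains to show $N_j\le1$ for each subnetwork. For deficiency at most one, this follows from Theorem~\ref{thm:feinberg}.

So let the complexes $Y$ of a subnetwork form a cross. Let $x,x'$ be positive equilibria of this subnetwork, and put $\nu=\ln x'-\ln x$. We have to show $\nu\in S(Y)^\perp$. The function
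\[
u(y)=\sign\big(\nu\cdot(y-c)\big)
\]
is affine on $Y$. Indeed, it vanishes at $c$, takes opposite values at $c+d_i$ and $c-d_i$, and a linear form can be prescribed freely on the vectors $d_i$ and $p_j-c$. With the fluxes $J_{y\to y'}=k_{y\to y'}\,x^y>0$, the two equilibrium equations give
\begin{equation} \label{eq:two}
\sum_{y\to y'}J_{y\to y'}\big(u(y')-u(y)\big)=0 ,
\qquad
\sum_{y\to y'}J_{y\to y'}\,\e^{\nu\cdot(y-c)}\big(u(y')-u(y)\big)=0 .
\end{equation}
Their difference is a sum of the terms $J_{y\to y'}\,(\e^{\nu\cdot(y-c)}-1)(u(y')-u(y))$. The middle factor has the sign $u(y)$, and $|u|\le1$. Hence every term is non-positive, and so every term is zero. That is, no reaction leaves $Y_+=\{u=1\}$, and no reaction leaves $Y_-=\{u=-1\}$.

By (i), one of these two sets is empty. After exchanging $x$ and $x'$ if necessary, it is $Y_-$. Then $u=1_{Y_+}$, and the first equation in~\eqref{eq:two} shows that no reaction enters $Y_+$ either. The subnetwork is connected, so $Y_+$ is empty or all of $Y$. It cannot contain both $c+d_1$ and $c-d_1$. Hence $u=0$, that is, $\nu\in S(Y)^\perp$.
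\end{proof}

\begin{running}
For $q=2$, the complexes of~\eqref{eq:running} form a cross with $c=(1,1)$, $d_1=(1,1)$, and $d_2=(1,-1)$. For $q=3$, the two diagonals still meet in the complex $(1,1)$, but it is the midpoint of only one of them.
\end{running}

\section{Sweeps} \label{sec:sweeps}

In this section and the next, we assume $\aff Y=\R^n$ and write $D=D(Y)$ and $\delta=\delta(Y)$. For an affine function $h$ and $\beta\in D$, let
\begin{equation} \label{eq:hinge}
\Phi_{h,\beta}(t)=\sum_{y\in Y}\beta_y\,\big(h(y)-t\big)_+=\sum_{y\in Y}\beta_y\,\big(t-h(y)\big)_+ .
\end{equation}
The two sums agree since $\beta$ is orthogonal to $h-t$. Up to sign, the slopes of $\Phi_{h,\beta}$ are partial sums of $\beta$, as they occur in~\cite{Feinberg95a,DM}.

\begin{definition}
An affine function $h$ is a {\em sweep} of $Y$ if it has a unique minimizer $a$ and a unique maximizer $b$ on $Y$ and fulfills the following conditions:
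\begin{enumerate}[(S1)]
\item $\aff(Y\setminus\{a,b\})=\R^n$.
\item There is $\beta\in D$ with $\Phi_{h,\beta}(t)>0$ for all $h(a)<t<h(b)$.
\end{enumerate}
\end{definition}

We use the Gale diagram of $Y$, cf.~\cite[Lecture~6]{Ziegler}. It consists of the linear forms $\gamma_y\colon\beta\mapsto\beta_y$ on $D$, which span the dual space of $D$. A function $\lambda$ on $Y$ is affine if and only if $\sum_y\lambda(y)\,\gamma_y=0$. In particular, $\sum_y\gamma_y=0$, and (S1) holds if and only if $\gamma_a$ and $\gamma_b$ are linearly independent.

We call a nonzero linear relation {\em minimal} if its support is minimal, and we call this support a {\em circuit}. Every relation $\lambda$ is a sum of minimal relations whose nonzero entries have the same signs as the corresponding entries of $\lambda$, see~\cite{Rockafellar}.

\begin{proposition} \label{pro:sweep}
If $\delta\ge2$ and $Y$ is not a cross, then $Y$ has a sweep.
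\end{proposition}

\begin{proof}
{\em Case 1: Some minimal relation $\lambda$ takes both signs and has at least three nonzero entries.}

Let $Y_0=\{y\in Y\mid\lambda(y)=0\}$. By minimality, the only affine functions vanishing on $Y_0$ are the multiples of $\lambda$. So $Y_0$ affinely spans the hyperplane $\{\lambda=0\}$. A supporting hyperplane of $\conv Y$ through the barycenter of $Y_0$ would contain $Y_0$ and hence equal $\{\lambda=0\}$, which is not supporting. Thus this barycenter lies in the interior of $\conv Y$, and it is a convex combination of all points of $Y$ with positive weights. Subtracting the uniform weights on $Y_0$, we obtain $\beta\in D$ with $\beta_y>0$ for $y\notin Y_0$.

We have $\Phi_{\lambda,\beta}(0)>0$. Choose $\varepsilon>0$ with $\Phi_{\lambda,\beta}>0$ on $[-\varepsilon,\varepsilon]$. Let $h$ be an affine function that is injective on $Y$ and so close to $\lambda$ that $\Phi_{h,\beta}>0$ on $[-\varepsilon,\varepsilon]$, that $|h|\le\varepsilon$ on $Y_0$, and that its extreme points $a,b$ lie outside $Y_0$. For $\varepsilon<t<h(b)$, all terms of the first sum in~\eqref{eq:hinge} are non-negative, and the term of $b$ is positive. For $h(a)<t<-\varepsilon$, the same holds for the second sum and $a$. This proves (S2). The set $Y\setminus\{a,b\}$ contains $Y_0$ and a point off the hyperplane, which proves (S1).

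\smallskip
{\em Case 2: Every minimal relation that takes both signs has two nonzero entries.}

We first describe the affine functions on $Y$. Group the points with $\gamma_y\ne0$ into {\em parts}, where two points belong to the same part if their Gale vectors are positive multiples of each other. For a part $Q$, let $\gamma_Q=\sum_{y\in Q}\gamma_y$. Then $\gamma_y=\mu^Q_y\,\gamma_Q$ for $y\in Q$, where $\mu^Q$ is a probability vector with support $Q$.

By the assumption of Case~2, every minimal relation among the vectors $\gamma_Q$ has only one sign. We claim that their circuits are pairwise disjoint. Suppose that two positive minimal relations $\lambda^1,\lambda^2$ have different supports sharing a part $Q$, and scale them to agree at $Q$. Then $\lambda^1-\lambda^2$ is a nonzero relation. A minimal summand of it has only one sign, so its support lies in that of $\lambda^1$ or in that of $\lambda^2$. It also avoids $Q$, which contradicts minimality.

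Since $\sum_Q\gamma_Q=0$, these circuits partition the set of parts. We call them {\em blocks}. The relation of a block $B$ is $\sum_{Q\in B}\gamma_Q=0$, and these relations span all relations among the $\gamma_Q$. Consequently:
\begin{equation} \label{eq:means}
\text{$\lambda$ is affine if and only if the means $\textstyle\sum_y\mu^Q_y\,\lambda(y)$ agree for all $Q$ in the same block.}
\end{equation}
In particular, $\mu^Q-\mu^{Q'}\in D$ for parts $Q,Q'$ in the same block, and $\delta=\sum_B(|B|-1)$. Each block has at least two parts. At most one of them is a singleton, since affine functions separate the points of $Y$.

For a non-singleton part $Q$, let $y_Q$ be a point of least weight, and let $\mu$ be this weight. Define $\varphi_Q$ as $1$ at $y_Q$, as $-\rho_Q$ on the rest of $Q$, and as $0$ elsewhere, where
\[
\rho_Q=\mu/(1-\mu)\in(0,1] .
\]
By~\eqref{eq:means}, $\varphi_Q$ is affine. We have $\rho_Q=1$ if and only if $Q$ consists of two points of equal weight. Now we choose two non-singleton parts $Q_1,Q_2$ and a function $h$.

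\begin{itemize}
\item If there are at least two blocks, take $Q_1$ and $Q_2$ in different blocks. Let $U_i$ be the union of the parts in the block of $Q_i$, and put
\[
h=\varphi_{Q_1}-\varphi_{Q_2}+\varepsilon\,(1_{U_1}-1_{U_2}) ,
\qquad 0<\varepsilon<\min(\rho_{Q_1},\rho_{Q_2}) .
\]
\item If there is only one block, it has $\delta+1\ge3$ parts. By~\eqref{eq:means}, they have a common weighted barycenter $c$. Suppose that $\rho_Q=1$ for all non-singleton parts. Then these are pairs $c\pm d_1,\ldots,c\pm d_r$, and a singleton part is $\{c\}$. Let $p_1,\ldots,p_{r'}$ be the points with zero Gale vector. The vectors $d_i$ and $p_j-c$ span $\R^n$, and $n=|Y|-1-\delta=r+r'$. So $Y$ is a cross, contrary to our assumption. Hence there is a non-singleton part $Q_1$ with $\rho_{Q_1}<1$. Let $Q_2$ be another non-singleton part, and put
\[
h=\varphi_{Q_1}-\kappa\,\varphi_{Q_2} ,
\qquad \rho_{Q_1}<\kappa<1 .
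\]
\end{itemize}

In both situations, $h$ is affine, its unique maximizer is $b=y_{Q_1}$, and its unique minimizer is $a=y_{Q_2}$. The set $\{Q_1,Q_2\}$ is not a block, so $\gamma_a$ and $\gamma_b$ are linearly independent. This is (S1).

For $i=1,2$, choose a part $Q_i'\notin\{Q_1,Q_2\}$ in the block of $Q_i$, and let $\beta^i=\mu^{Q_i}-\mu^{Q_i'}$. On $Q_i'$, the function $h$ is constant and equal to its mean on $Q_i$. By Jensen's inequality, $\Phi_{h,\beta^i}$ is non-negative, and it is positive strictly between the two values of $h$ on $Q_i$. These two open intervals both contain $0$, and they end at $h(b)$ and at $h(a)$, respectively. Hence (S2) holds with $\beta=\beta^1+\beta^2$.
\end{proof}

\begin{running}[continued]
For $q=3$, we are in Case~2 with one block. Its parts are the two diagonals and their intersection point. The function $h(y)=5y_2-y_1$ is a sweep with $a=(2,0)$ and $b=(3,3)$. For $q=2$, the extreme points $a,b$ are always opposite corners, and (S1) fails.
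\end{running}

\section{From sweeps to equilibria} \label{sec:many}

Let $T_y$ be the convex cone generated by the vectors $y'-y$ with $y'\in Y$. We call a family $(v_y)_{y\in Y}$ {\em admissible} if $v_y\in\inte T_y$ for all $y$. The interior of $T_y$ consists of the combinations of its generators with positive coefficients. Hence the admissible families are exactly those that arise in~\eqref{eq:ode} from the {\em complete network}, which has all reactions between points of $Y$. Working with the vectors $v_y$ in place of rate constants is a standard device, cf.~\cite{CJY}.

For a finite set $X\subset\R^n$, let $\psi_X(z)=(\e^{z\cdot y})_{y\in X}$. The next lemma is a real version of the general position argument for linear sections of a projective variety.

\begin{lemma} \label{lem:generic}
Let $\aff X=\R^n$, let $W$ be a linear map from $\R^X$ to a space of dimension $n'\le n$, and let $1\le k\le|X|-n$. Assume that $\psi_X(z^1),\ldots,\psi_X(z^k)$ are linearly independent and lie in $\ker W$. By arbitrarily small changes of $W$ and of the points $z^j$, we can keep this assumption and achieve the following for all $j$:
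\begin{enumerate}[(i)]
\item The vectors $\psi_X(z^1),\ldots,\psi_X(z^k),\partial_1\psi_X(z^j),\ldots,\partial_n\psi_X(z^j)$ are linearly independent.
\item The map $W\,D\psi_X(z^j)$ has rank $n'$.
\end{enumerate}
\end{lemma}

\begin{proof}
At any point, $\psi_X$ and its $n$ partial derivatives are linearly independent, since $\aff X=\R^n$. Further, the values of $\psi_X$ span $\R^X$, since distinct exponentials are linearly independent. As $n+k\le|X|$, we can therefore satisfy (i) for a given $j$ by choosing the other points one after the other. By analyticity, (i) holds for all $j$ on a dense open set of tuples. Move the points slightly into this set, and compose $W$ with the orthogonal projection that annihilates the new vectors $\psi_X(z^j)$. By continuity, this changes $W$ only slightly.

Now fix the points, and let $W$ range over the linear space of maps that annihilate all $\psi_X(z^j)$. By (i), the map $W\,D\psi_X(z^j)$ can be prescribed freely. So (ii) holds on a dense open subset of this space, for each $j$.
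\end{proof}

\begin{proposition} \label{pro:many}
If $Y$ has a sweep, then there is an admissible family such that $g(z)=\sum_y\e^{z\cdot y}\,v_y$ has at least $2\lfloor\delta/2\rfloor+1$ nondegenerate zeros.
\end{proposition}

\begin{proof}
Let $h$ be a sweep, which we may take to be linear. Put $H=\ker h$ and $X=Y\setminus\{a,b\}$. By (S1), $\aff X=\R^n$, and $|X|=n+\delta-1$. For $y\in X$, the function $h$ takes both signs on $T_y$. Hence $K_y=H\cap\inte T_y$ is a non-empty convex cone that is open in $H$, and its closure is $H\cap T_y$.

\smallskip
{\em Step 1: There are $w_y\in K_y$ with $\sum_{y\in X}w_y=0$.}

Otherwise, we can separate $0$ from the open convex cone $\sum_yK_y$ in $H$. This gives a linear form $u$ on $\R^n$ that does not vanish on $H$ and is non-negative on $H\cap T_y$ for all $y\in X$. By Farkas' lemma, for each $y\in X$ there is $\alpha_y\in\R$ such that $u-\alpha_yh$ is non-negative on $T_y$. That is, $y$ minimizes $u-\alpha_yh$ on $Y$.

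Let $\chi\colon[h(a),h(b)]\to\R$ be the lower convex envelope of the points $(h(y),u(y))$, $y\in Y$. We have just seen that $u(y)=\chi(h(y))$ for $y\in X$. The same holds for $a$ and $b$, since they are the unique extreme points of $h$. Write $\chi(t)$ as an affine function plus $\sum_jc_j\,(t-t_j)_+$ with $c_j\ge0$ and $h(a)<t_j<h(b)$. For $\beta$ as in (S2), we get
\[
0=\sum_{y\in Y}\beta_y\,u(y)=\sum_jc_j\,\Phi_{h,\beta}(t_j) .
\]
So all $c_j$ vanish, and $u$ is an affine function of $h$ on $Y$, hence on $\R^n$. Then $u$ vanishes on $H$, a contradiction.

\smallskip
{\em Step 2: There are $w_y\in K_y$ such that $w(z)=\sum_{y\in X}\e^{z\cdot y}\,w_y$ has zeros $z^1,\ldots,z^\delta$ with linearly independent vectors $\psi_X(z^j)$.}

Step~1 gives one zero, $z^1=0$. Assume we have $k$ such zeros, where $k\le\delta-1=|X|-n$. We apply Lemma~\ref{lem:generic} to the map $\R^X\to H$ with columns $w_y$. The perturbed columns stay in the cones $K_y$. By~(ii), the zeros of $w$ near $z^1$ form a smooth curve. By~(i), the derivative of $\psi_X$ along this curve is not in the span of $\psi_X(z^1),\ldots,\psi_X(z^k)$. Hence a nearby point of the curve can serve as $z^{k+1}$.

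\smallskip
{\em Step 3: There is an admissible family with $\delta$ nondegenerate zeros.}

Choose any $v_a\in\inte T_a$ and $v_b\in\inte T_b$. Since the vectors $\psi_X(z^j)$ are linearly independent, there are $r_y\in\R^n$ with
\[
\sum_{y\in X}\e^{z^j\cdot y}\,r_y=-\e^{z^j\cdot a}\,v_a-\e^{z^j\cdot b}\,v_b ,
\qquad j=1,\ldots,\delta .
\]
For $y\in X$, put $v_y=r_y+C\,w_y$. For large $C$, the family $(v_y)_{y\in Y}$ is admissible, and $g(z^j)=0$ for all $j$. The vectors $\psi_Y(z^j)$ are linearly independent, and $\delta\le|Y|-n$. By Lemma~\ref{lem:generic}, applied to $Y$ with $n'=n$, a small perturbation makes these $\delta$ zeros nondegenerate.

\smallskip
{\em Step 4: Parity.}

Fix $y_0\in Y$. The zeros of $g$ are the preimages of $v_{y_0}$ under $z\mapsto-\sum_{y\ne y_0}\e^{z\cdot(y-y_0)}\,v_y$. By Sard's theorem, a small change of $v_{y_0}$ makes all zeros nondegenerate. The $\delta$ zeros of Step~3 persist.

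We claim that $z\cdot g(z)<0$ for large $|z|$. Consider a sequence with $|z|\to\infty$ and $z/|z|\to\omega$. If $y$ maximizes $\omega\cdot y$ on $Y$, then $\omega$ is non-positive on $T_y$, and so $\omega\cdot v_y<0$. The exponentials of all other points of $Y$ become negligible in comparison. So $z\cdot g(z)<0$ eventually, which proves the claim.

Hence $g$ has Brouwer degree $(-1)^n$ on a large ball that contains all its zeros. Their number is therefore odd. An odd number that is at least $\delta$ is at least $2\lfloor\delta/2\rfloor+1$.
\end{proof}

\begin{remark}
In polyhedral terms, Step~1 shows that (S2) excludes a coherent $h$-monotone path through all points of $Y$, in the sense of Billera and Sturmfels~\cite{BS}.
\end{remark}

\section{The scope of the deficiency one theorem} \label{sec:main}

We first summarize the situation for one linkage class.

\begin{theorem}[one linkage class] \label{thm:dichotomy}
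Let $Y$ be a set of complexes of deficiency $\delta$.
\begin{enumerate}[(i)]
\item If $\delta\le1$ or $Y$ is a cross, then every strongly connected mass-action system on $Y$ has exactly one equilibrium in each compatibility class.
\item Otherwise, there are rate constants for the complete network on $Y$ such that each compatibility class contains at least $2\lfloor\delta/2\rfloor+1\ge3$ nondegenerate equilibria.
\end{enumerate}
If $Y$ is collinear, then $\capa(Y)=2\lfloor\delta/2\rfloor+1$. So the bound in (ii) is sharp for every $\delta\ge2$.
\end{theorem}

\begin{proof}
Statement (i) is contained in Theorem~\ref{thm:unique}. Statement (ii) follows from Propositions~\ref{pro:sweep} and~\ref{pro:many} and Lemma~\ref{lem:cosets}.

Let $Y\subset\R$. Then $g$ is a sum of $\delta+2$ exponentials. For a strongly connected network, the first coefficient is positive and the last is negative. So the number of sign changes is odd and at most $\delta+1$, and Descartes' rule gives $\capa(Y)\le2\lfloor\delta/2\rfloor+1$. A collinear set with $\delta\ge2$ is not a cross, so (ii) gives equality. For $\delta\le1$, equality holds since the complete network with unit rate constants has the nondegenerate equilibrium $x=1$.
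\end{proof}

Next, we treat dependent linkage classes. The proof ends with the degree argument for bifurcation at an odd crossing, which is due to Krasnosel'skii~\cite{Kras}.

\begin{proposition} \label{pro:dependent}
Let $Y_1,\ldots,Y_l$ be disjoint sets of complexes such that the sum of the subspaces $S(Y_j)$ is not direct. After translating one of the sets by a vector in $\Z^n_\ge$, they are the linkage classes of a reversible mass-action system with two equilibria in one compatibility class.
\end{proposition}

\begin{proof}
Choose $\sigma_j\in S(Y_j)$ with $\sum_j\sigma_j=0$ and, say, $\sigma_1\ne0$. Take the complete network on each $Y_j$, and choose real numbers $\kappa_{y\to y'}$ such that the sum of $\kappa_{y\to y'}\,(y'-y)$ over the reactions in $Y_j$ is $\sigma_j$. For small $|\theta|$, we use the rate constants $1+\theta\,\kappa_{y\to y'}$. At $x=\mathbf 1$, the $j$-th linkage class contributes $\theta\sigma_j$ to $f$. So $\mathbf 1$ is an equilibrium for all $\theta$. Its Jacobian matrix has the form $J_0+\theta J_1$, where
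\[
J_0=-\tfrac12\sum_{y\to y'}(y'-y)(y'-y)^\trans
\]
is negative definite on $S$. From now on, we view all Jacobian matrices as maps on $S$.

Choose $i$ with $(J_0^{-1}\sigma_1)_i\ne0$, and choose $\vartheta\in\R$ with $1+\vartheta\,(J_0^{-1}\sigma_1)_i<0$. Translate $Y_1$ by $Ne^i$, where $e^i$ is the $i$-th unit vector and $N$ is a large integer. The sets stay disjoint, and the contribution of the first class is multiplied by $x_i^N$. Hence $\mathbf 1$ remains an equilibrium, with Jacobian matrix
\[
J(\theta)=J_0+\theta J_1+N\theta\,\sigma_1(e^i)^\trans .
\]
As $N\to\infty$, we get $\det J(\vartheta/N)\to\det J_0\cdot\big(1+\vartheta\,(J_0^{-1}\sigma_1)_i\big)$. So for large $N$, the rate constants are positive for all $\theta$ between $0$ and $\vartheta/N$, and $\det J(\theta)$ has opposite signs at the two ends of this interval.

If $\mathbf 1$ were the only equilibrium in its compatibility class for all these $\theta$, then the degree of $f$ on a small ball around $\mathbf 1$ in $\mathbf 1+S$ would not depend on $\theta$. At the two ends, this degree is the sign of $\det J(\theta)$, a contradiction.
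\end{proof}

\begin{theorem}[characterization] \label{thm:main}
Let $Y_1,\ldots,Y_l\subset\R^n$ be disjoint finite sets, each with at least two elements. The following statements are equivalent:
\begin{enumerate}[1.]
\item Every mass-action system whose linkage classes are translates of $Y_1,\ldots,Y_l$, with one absorbing strong component in each, has at most one equilibrium in each compatibility class.
\item The same holds for every reversible mass-action system whose linkage classes are translates of $Y_1,\ldots,Y_l$ by vectors in $\Z^n_\ge$.
\item The sum $S(Y_1)+\cdots+S(Y_l)$ is direct, and each $Y_j$ has deficiency at most one or is a cross.
\end{enumerate}
\end{theorem}

\begin{proof}
$3\implies1$. Statement 3 is invariant under translations, so Theorem~\ref{thm:unique} applies.

$1\implies2$. A reversible linkage class is strongly connected.

$2\implies3$. By Proposition~\ref{pro:dependent}, the sum is direct. Suppose that some $Y_j$ has deficiency at least two and is not a cross. Equip it with the system from Theorem~\ref{thm:dichotomy}(ii). Equip every other class with the complete network and unit rate constants, which has the equilibrium $\mathbf 1$. By Lemma~\ref{lem:cosets}, each compatibility class contains at least three equilibria.
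\end{proof}

\begin{remark}[on the statement]
The translations in statement 2 keep the complexes in $\Z^n_\ge$. So the theorem also holds within the class of networks with non-negative integer stoichiometry. Translations are needed only to show that independence is necessary, see Example~\ref{exa:dependent}.
\end{remark}

\begin{remark}[on stability]
Like the deficiency one theorem, our results count equilibria and do not address their stability. Already in deficiency one, the unique equilibrium can be unstable~\cite{BorosHofbauer}.
\end{remark}

\section{The number of equilibria in higher deficiency} \label{sec:growth}

Theorem~\ref{thm:dichotomy} gives the smallest capacity among the sets of deficiency $\delta$ that are not crosses. We now turn to the largest one. Let
\[
N(\delta,m)=\max\{\capa(Y)\mid |Y|=m,\ \delta(Y)=\delta\} .
\]
By Theorem~\ref{thm:feinberg}, $N(\delta,m)$ is at most one for $\delta\le1$ and all $m$.

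For unrestricted polynomial systems, the order $m^\delta$ in Theorem~\ref{thm:BS} is attained by products of $\delta$ systems of dependency one~\cite{BRS}; see~\cite{Bihan} for a recent improvement of the constant. Products of this kind are of no use here, since each factor would have only one solution. We show instead that chains of reversible reactions can imitate systems of partial fractions in which only one equation is subject to a sign restriction.

\begin{lemma} \label{lem:chain}
Write the points of $\R^\delta$ as $(\xi,\zeta)$ with $\xi\in\R^{\delta-1}$ and $\zeta\in\R$. Let $L_1,\ldots,L_T$ be affine functions on $\R^\delta$ that are non-decreasing in $\zeta$. Let $a_1,\ldots,a_T\in\R^\delta$ have non-negative last components, and let $c\in\R^\delta$. Assume that
\begin{equation} \label{eq:fractions}
\sum_{i=1}^T\frac{a_i}{L_i(\xi,\zeta)}=c
\end{equation}
has $M\ge1$ nondegenerate solutions at which $\zeta$ and all $L_i$ are positive. Then for every $m\ge\max(2T,\delta+2)$, there is a mass-action system
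\[
y_1\rightleftarrows y_2\rightleftarrows\cdots\rightleftarrows y_m
\]
with non-negative integer complexes, deficiency $\delta$, and at least $M$ nondegenerate equilibria in one compatibility class.
\end{lemma}

\begin{proof}
We repeatedly use that finitely many nondegenerate solutions persist under perturbations that are $C^1$-small near them.

\smallskip
{\em Step 1: From fractions to logarithms.}
For $p_1,\ldots,p_m\in\R^\delta$ and $\omega_1,\ldots,\omega_{m-1}>0$, let
\[
F(\eta)=\sum_{j=1}^{m-1}\omega_j\,(p_{j+1}-p_j)\ln\frac{1+p_{j+1}\cdot\eta}{1+p_j\cdot\eta}
\]
on the set of $\eta\in\R^\delta$ where all $1+p_j\cdot\eta$ are positive. We choose these data such that an equation $F(\eta)=\tilde c$ has $M$ nondegenerate solutions.

After perturbing and rescaling the fractions, we have $L_i=\zeta+b_i\cdot(\xi,1)$ with $b_i\in\R^\delta$, and $a_i=(a_i',\alpha_i^2)$ with $\alpha_i>0$. We use the coordinates $\eta=(\xi,1)/\zeta$. For $\kappa,\varepsilon>0$ and $i=1,\ldots,T$, put
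\[
u_i=(\kappa\,a_i'/\alpha_i,\ \alpha_i) ,
\qquad
p_{2i-1}=b_i ,
\qquad
p_{2i}=b_i+\varepsilon u_i ,
\qquad
\omega_{2i-1}=\varepsilon^{-2} .
\]
Let all remaining $p_j$ be $0$ and all remaining $\omega_j$ be $\varepsilon$. As $\varepsilon\to0$, the function $F$ converges to
\[
\sum_{i=1}^Tu_i\,\frac{u_i\cdot\eta}{1+b_i\cdot\eta}=\sum_{i=1}^Tu_i\,\frac{\alpha_i+\kappa\,a_i'\cdot\xi/\alpha_i}{L_i} .
\]
If we divide the first $\delta-1$ components by $\kappa$ and let $\kappa\to0$, we obtain the left-hand side of~\eqref{eq:fractions}. Both limits hold in $C^1$ near the $M$ solutions. So we fix a small $\kappa$ and then a small $\varepsilon$, and we let $\tilde c$ be $c$ with its first $\delta-1$ components multiplied by $\kappa$.

\smallskip
{\em Step 2: From logarithms to a network.}
Let $P\in\R^{m\times\delta}$ have the rows $p_j$. Let $\Lambda$ be the symmetric Laplacian matrix of the path $1,\ldots,m$ with edge weights $\omega_j$. Its kernel is spanned by $\mathbf 1$, and
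\[
F(\eta)=P^\trans\Lambda\ln(\mathbf 1+P\eta) .
\]
Since $F$ has a regular point, $P^\trans\Lambda$ has rank $\delta$. Hence $D=\im(\Lambda P)$ is a subspace of $\mathbf 1^\perp$ of dimension $\delta$, and $\mathbf 1$ and the columns of $P$ are linearly independent. Further, there is $\pi\in\R^m_>$ with $P^\trans\Lambda\ln\pi=-\tilde c$.

Let $n=m-\delta-1\ge1$. Choose a matrix $(y_1\ \ldots\ y_m)\in\R^{n\times m}$ whose rows, together with $\mathbf 1$, form a basis of $D^\perp$. Use the rate constants $k_{j\to j+1}=\omega_j/\pi_j$ and $k_{j+1\to j}=\omega_j/\pi_{j+1}$. With $\psi(z)=(\e^{z\cdot y_j})_j$, we get
\[
g(z)=-(y_1\ \ldots\ y_m)\,\Lambda\,\big(\psi(z)\circ\pi^{-1}\big) .
\]

Let $F(\eta)=\tilde c$, and put $\phi=\mathbf 1+P\eta$. Then $\ln(\pi\circ\phi)$ is orthogonal to $D$. So $\pi\circ\phi$ is a positive multiple of $\psi(z)$ for a unique $z$. Since $\Lambda\phi\in D$, we have $g(z)=0$. Different $\eta$ give non-proportional $\phi$ and hence different $z$.

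Let $DF(\eta)$ be invertible, and suppose that $Dg(z)\,\nu=0$. For $\lambda=(\nu\cdot y_j)_j$, this means $\Lambda(\phi\circ\lambda)\in D$. So $\phi\circ\lambda=\alpha\mathbf 1+P\eta'$ for some $\alpha\in\R$ and $\eta'\in\R^\delta$. Equivalently, $\lambda-\alpha\mathbf 1=\phi^{-1}\circ P(\eta'-\alpha\eta)$. The left-hand side is orthogonal to $D$, and hence
\[
DF(\eta)(\eta'-\alpha\eta)=P^\trans\Lambda\big(\phi^{-1}\circ P(\eta'-\alpha\eta)\big)=0 .
\]
Thus $\eta'=\alpha\eta$, the vector $\lambda$ is constant, and $\nu=0$. So $g$ has $M$ nondegenerate zeros.

\smallskip
{\em Step 3: Integer complexes.}
Keeping the rate constants, move the points $y_j$ slightly so that they become distinct and rational. They still affinely span $\R^n$, so the deficiency is $\delta$, and the $M$ zeros persist. A dilation and a translation move the complexes into $\Z^n_\ge$.
\end{proof}

\begin{theorem}[order of growth] \label{thm:growth}
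For $\delta\ge2$ and $m\ge2\delta+6$,
\[
2\left\lfloor\frac{m-2}{2\delta+4}\right\rfloor^{\delta}
\ \le\ N(\delta,m)\ \le\
\frac{\e^2+3}{4}\,2^{\delta(\delta-1)/2}\,(m-\delta-1)^\delta .
\]
The lower bound is realized by a chain of reversible reactions with non-negative integer complexes. In particular, $N(\delta,m)$ has order $m^\delta$ for every fixed $\delta\ge2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:BS}, applied to $g$ in coordinates with $\aff Y=\R^{m-\delta-1}$.

For the lower bound, let $K=\lfloor(m-2)/(2\delta+4)\rfloor\ge1$. By Lemma~\ref{lem:chain}, it suffices to find a system~\eqref{eq:fractions} with $T=(\delta+2)K+1$ fractions and $2K^\delta$ suitable solutions. Each fraction will occur in only one equation. The first and the last equation involve only $\xi_1$ and $\zeta$.

\smallskip
{\em The first equation.}
By the generating function of the Chebyshev polynomials of the second kind, the coefficient of $t^{3K}$ in $1/(1-2t\xi_1+t^2\zeta)$ is
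\[
U(\xi_1,\zeta)=2^{3K}\prod_{k=1}^{3K}\big(\xi_1-c_k\sqrt\zeta\big) ,
\qquad
c_k=\cos\frac{k\pi}{3K+1} .
\]
Hence $U$ is the limit, as $\varepsilon\to0$, of the divided differences of this function of $t$ at the points $0,\varepsilon,\ldots,3K\varepsilon$. The convergence is $C^1$ on compact sets. Each divided difference $U_\varepsilon$ is a linear combination of $3K+1$ fractions. Their denominators are affine, non-decreasing in $\zeta$, and positive on a given compact set for small $\varepsilon$. The first equation is $U_\varepsilon=0$.

\smallskip
{\em The last equation.}
Let $s_j=16^j$ for $j=1,\ldots,K$, and let
\[
h_j(\xi_1)=4\xi_1^2-4(\xi_1-s_j)^2
\]
be the tangent to the parabola $\zeta=4\xi_1^2$ at $s_j$. The last equation is
\begin{equation} \label{eq:last}
\sum_{j=1}^K\frac{\tau}{\zeta-h_j(\xi_1)}=1
\qquad\text{with a small }\tau>0 .
\end{equation}

\smallskip
{\em Their common solutions.}
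For $k=1,\ldots,K$, we have $\frac12<c_k<1$. The curve $\xi_1=c_k\sqrt\zeta$ meets the line $\zeta=h_j(\xi_1)$ transversally in the two points with
\[
\xi_1=\frac{s_j}{1\pm\vartheta_k} ,
\qquad
\vartheta_k=\sqrt{1-1/(4c_k^2)}\in\big(0,\tfrac{\sqrt3}{2}\big) .
\]
At these points, $\zeta>0$ and
\[
\tfrac{17}{32}<4-2\sqrt3<\xi_1/s_j<4+2\sqrt3<\tfrac{17}{2} .
\]
So $\xi_1$ is closer to $s_j$ than to any other $s_i$, and therefore $\zeta=h_j(\xi_1)>h_i(\xi_1)$ for $i\ne j$. Altogether, we obtain $2K^2$ distinct points, and each is a nondegenerate solution of $U=0$, $\zeta=h_j$ for the corresponding $j$.

Near such a point, we rewrite~\eqref{eq:last} as
\[
(\zeta-h_j)\Big(1-\sum_{i\ne j}\frac{\tau}{\zeta-h_i}\Big)=\tau .
\]
For small $\tau$, this is a $C^1$-small perturbation of $\zeta=h_j$, and its solutions have $\zeta>h_j$. Hence, for small $\varepsilon$ and $\tau$, the first and the last equation have $2K^2$ nondegenerate common solutions at which $\zeta$ and all denominators are positive.

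\smallskip
{\em The remaining equations.}
For $i=2,\ldots,\delta-1$, we take
\[
\prod_{k=1}^K\frac{\xi_i-k}{\xi_i+k}=0 .
\]
The left-hand side is $1$ plus a combination of the $K$ fractions $1/(\xi_i+k)$, and it has $K$ simple positive roots.

In total, there are $(3K+1)+K+(\delta-2)K=T$ fractions and $2K^2\cdot K^{\delta-2}$ solutions. The numerators in the last equation are positive, as Lemma~\ref{lem:chain} requires.
\end{proof}

\section{Examples} \label{sec:examples}

\begin{example}
{\bf Deficiency two} network with {\bf one or three} equilibria.

We return to~\eqref{eq:running}. For $q=2$, Theorem~\ref{thm:unique} gives a unique positive equilibrium for all rate constants. For $q=3$, Theorem~\ref{thm:dichotomy} gives three equilibria for the complete network, and in fact the six reactions suffice. Let $X_1+X_2\to0$ have rate constant $30$, let $X_1+X_2\to2X_1$ have rate constant $20$, and let all other rate constants be $1$. Then
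\begin{align*}
\dot x_1&=x_1^2+x_2^2-10\,x_1x_2-2\,x_1^3x_2^3 , \\
\dot x_2&=2+3\,x_1^2-x_2^2-50\,x_1x_2-2\,x_1^3x_2^3 .
\end{align*}
In the variables $U=1/(x_1x_2)$ and $V=x_1/x_2$, the positive equilibria are given by
\[
V=\tfrac12\big(30-U+2/U^2\big) ,
\qquad
U+V-1/V-20=0 .
\]
The first expression is positive for $0<U\le30$. After substituting it, the left-hand side of the second equation has the signs $+,-,+,-$ at $U=\frac14,1,20,30$. So there are at least three positive equilibria.
\end{example}

\begin{example}
{\bf Bimolecular} networks on a cross.

The six complexes $X_i+X_j$ with $1\le i<j\le4$ are the vertices of an octahedron with center $\frac12\mathbf 1$. They form a cross of deficiency $6-1-3=2$. Any of the $30$ possible reactions between them may be present. As long as the network is strongly connected, Theorem~\ref{thm:unique} gives exactly one positive equilibrium for each value of $x_1+x_2+x_3+x_4$.

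In contrast, the six complexes $X_i+X_j$ with $i\in\{1,2,3\}$ and $j\in\{4,5\}$ are the vertices of a triangular prism. They also have deficiency two, but they do not form a cross. By Theorem~\ref{thm:dichotomy}, the complete network on them admits three nondegenerate equilibria in a compatibility class.
\end{example}

\begin{example} \label{exa:dependent}
Two {\bf dependent} linkage classes.

For $0\rightleftarrows2X$ and $X\rightleftarrows3X$, the coefficients of $f$ have the signs $+,+,-,-$. So the positive equilibrium is unique for all rate constants, although the linkage classes are dependent. If we translate the second class to $3X\rightleftarrows5X$, the signs become $+,-,+,-$, and three positive equilibria occur. Thus independence is not necessary for linkage classes in a fixed position, and Theorem~\ref{thm:main} does not classify such networks. It becomes necessary once the position is left free, as it is in the deficiency one theorem.
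\end{example}

\end{document}
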